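\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{The law and the limit of stimulated cooling in a two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pulsed polariton gas was recently seen to split into two thermal fractions, the colder one reaching $20~{\rm K}$ in a room-temperature cavity. We derive such a splitting from the bosonic kinetic equation, for any smooth positive scattering rate that obeys detailed balance. At high density the distribution is the sum of a cold Boltzmann fraction and a Bose--Einstein fraction at the bath temperature $T$, with a relative error that vanishes uniformly over the band. The cold temperature is $T_{\rm L}=T/(w_0\int N\,dt)$, where $N$ is the particle number and $w_0$ the scattering rate at the band bottom. The cold fraction holds $N-\rho T\ln(T/T_{\rm L})$ particles, where $\rho$ is the density of states, and at fixed population it obeys $T_{\rm L}\propto(-\mu)^{1/2}$. We prove that the cooling ends at $Te^{-N/\rho T}$, with a sharp exponent. We also prove that cavity loss can leave the whole gas arbitrarily colder than the bath, in a sense that involves no fitting.
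\end{abstract}

\maketitle

\section*{Introduction}

Photons and exciton-polaritons condense in microcavities although they escape within a short time~\cite{kasprzak,klaers,plumhof}. Their spectra often look thermal, but the temperature read from a spectrum need not be that of the surrounding material~\cite{bloch}. Ho \emph{et al.}~\cite{ho} recently reported an extreme case. After a femtosecond pulse, their polariton gas separates into a low-energy and a high-energy fraction. The fitted temperature of the first falls with pump power from about room temperature to $20~{\rm K}$. Above threshold it is tied to the fitted chemical potential by $T\propto(-\mu)^{1/2}$.

To our knowledge, no theory has derived this splitting or said how far the cooling can go. Stimulated cooling was predicted by Shishkov \emph{et al.}~\cite{prl} in the limit of fast thermalization. The state found there is a mixture of Gibbs states at the bath temperature. The lower temperature appears when its populations are fitted by a single Bose--Einstein curve of fixed amplitude. A Burgers equation describes relaxation by small energy steps and has been solved without loss~\cite{burgers}. Other work treats the slow approach of degenerate two-dimensional excitons to the lattice temperature~\cite{ivanov,soroko}, and steady states under continuous pumping~\cite{ikeda}.

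We build on three ideas from elsewhere. First, the antisymmetric part of the scattering rates governs a dense Bose gas~\cite{vorberg,knebel}. Second, when a true condensate forms as $t\to\infty$, it can emerge as a Gamma-shaped peak of width $1/t$. This was found for the Boltzmann--Compton equation~\cite{emv} and, by renewal methods, for Kingman's model of selection and mutation~\cite{dm}, and was extended to a class of models in Ref.~\cite{bdm}. These are the closest mathematical results to ours. They do not cover the present problem, since a uniform two-dimensional gas has no true condensate and any such peak is transient. Third, energy-independent loss can cool a degenerate gas~\cite{rauer}.

Here we solve the kinetics of a dense pulse in two dimensions, including loss, in a joint limit of high density and strong stimulation. We obtain both fractions, their temperatures and their populations. We then find the lowest attainable temperature, and a regime in which the bath demonstrably heats the gas. All proofs are given in Methods.

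\section*{The pulsed gas and the stimulation parameter}

Consider an isotropic ideal Bose gas in a band $0\le\varepsilon\le W$ with constant density of states $\rho$, and set $k_B=1$. After the pump pulse, the occupation $n(\varepsilon,t)$ obeys the standard mean-field kinetic equation~\cite{burgers,ikeda}
\begin{equation}
\partial_t n=\rho\int_0^W\!\big[w(\varepsilon,\varepsilon')\,n'(1+n)-w(\varepsilon',\varepsilon)\,n(1+n')\big]d\varepsilon'-\gamma n .
\label{kin}
\end{equation}
Here $n'=n(\varepsilon',t)$, $\gamma\ge0$ is the loss rate, and $w(\varepsilon,\varepsilon')$ is the rate of bath-induced transitions from $\varepsilon'$ to $\varepsilon$. We make two assumptions.
\begin{enumerate}
\item The rate $w$ is strictly positive and twice continuously differentiable, and $w(\varepsilon',\varepsilon)=e^{(\varepsilon-\varepsilon')/T}w(\varepsilon,\varepsilon')$.
\item The pulse prepares $n(\varepsilon,0)=(N_0/\rho T)\,p_0(\varepsilon/T)$, where $p_0$ is a bounded probability density that is continuous and positive at the band bottom.
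\end{enumerate}
The uniform filling described in Ref.~\cite{ho} is one such initial state. In all limits below, $w$, $W$, $T$, $\rho$ and $p_0$ are fixed.

The particle number is $N=N_0e^{-\gamma t}$. With $w_0=w(0,0)$, we define the phase-space density $D$ and the stimulation parameter $s$ by
\begin{equation}
D=\frac{N}{\rho T},\qquad s=w_0\int_0^tN\,dt'=S\,(1-e^{-\gamma t}),\qquad S=\frac{w_0N_0}{\gamma},
\end{equation}
and write $D_0=N_0/\rho T$. For $\gamma=0$ we have $s=w_0N_0t$.

The mechanism is simple. Near the band bottom, detailed balance gives
\[
w(\varepsilon,\varepsilon')-w(\varepsilon',\varepsilon)\approx w_0(\varepsilon'-\varepsilon)/T .
\]
The stimulated growth rate of a mode therefore falls linearly with its energy, with slope $w_0N/T$. Integrated over time, this multiplies the distribution by $e^{-s\varepsilon/T}$.

For an Ohmic bath, $w=w_0\,y/(1-e^{-y})$ with $y=(\varepsilon'-\varepsilon)/T$, the linear relation is exact. If only the stimulated terms are kept, a flat initial filling then becomes an exact Boltzmann distribution at temperature $T/s$, for every $s>0$. Cooling from $300~{\rm K}$ to $20~{\rm K}$ corresponds to $s=15$. The remaining task is to control a general bath and the spontaneous terms, which must eventually restore equilibrium.

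\section*{Splitting into a cold and a hot fraction}

\begin{theorem}\label{split}
Fix $\Theta>0$ and $\theta_*<1$, and let $D_0\to\infty$. Uniformly over all $\gamma$ and $t$ with $\gamma t\le\Theta$ and $\ln^3\!D_0\le s\le e^{\theta_*D}$, and uniformly over $0\le\varepsilon\le W$,
\begin{equation}
n(\varepsilon,t)=\big(1+o(1)\big)\left[\frac{N_{\rm L}}{\rho T_{\rm L}}\,e^{-\varepsilon/T_{\rm L}}+\frac{1}{e^{(\varepsilon+T_{\rm L})/T}-1}\right],
\label{two}
\end{equation}
where
\begin{equation}
T_{\rm L}=\frac{T}{s},\qquad N_{\rm L}=N-\rho T\ln\frac{T}{T_{\rm L}} .
\label{law}
\end{equation}
\end{theorem}

The error is relative, so Eq.~\eqref{two} describes the peak, the weak tail and the crossover between them. The two terms cross at $\varepsilon\simeq T_{\rm L}\ln D$. The initial profile has dropped out, and the bath enters only through $T$ and $w_0$.

The hot fraction is a Bose--Einstein distribution at the bath temperature. Its chemical potential is written as $-T_{\rm L}$, but only the order of magnitude matters, because the cold fraction dominates at such energies. As $T_{\rm L}$ falls, the hot fraction extends to lower energies and takes $\rho T\ln(T/T_{\rm L})$ particles from the cold one.

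For $\gamma>0$, Eq.~\eqref{law} can be written as
\begin{equation}
T_{\rm L}\,(N_0-N)=\gamma T/w_0 .
\label{product}
\end{equation}
Thus the cold temperature times the number of particles already emitted is a constant of the sample. It depends on neither the pump power nor the delay.

Many experiments integrate over the pulse. If the loss is radiative, they record the normalized spectrum $I(\varepsilon)=(\gamma\rho/N_0)\int_0^\infty n\,dt$. Its peak also has a universal shape.

\begin{corollary}
Fix $\gamma>0$, let $D_0\to\infty$, and put $T_\infty=T/S$. Then, in $L^1(0,\infty)$,
\begin{equation}
T_\infty I(T_\infty z)\longrightarrow\frac{1-(1+z)e^{-z}}{z^2}.
\label{integrated}
\end{equation}
\end{corollary}

The width of this profile is inversely proportional to the injected number $N_0$. Its logarithmic slope at the band bottom corresponds to the temperature $3T_\infty/2$, and its wing falls as $\varepsilon^{-2}$.

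\section*{Depth of the cooling}

Ho \emph{et al.} describe each fraction by the function $g/(e^{(\varepsilon-\mu)/T_{\rm fit}}-1)$ with a fixed amplitude $g$. To express our result in these terms, we set $T_{\rm fit}=T_{\rm L}$ and choose $\mu=\mu_{\rm L}$ to reproduce the ground-state occupation $N_{\rm L}/\rho T_{\rm L}$. With $T_*=N_{\rm L}/g\rho$, this gives
\begin{equation}
-\mu_{\rm L}=T_{\rm L}\ln\Big(1+\frac{T_{\rm L}}{T_*}\Big)\simeq
\begin{cases}
T_{\rm L}^2/T_*, & T_{\rm L}\ll T_*,\\
T_{\rm L}\ln(T_{\rm L}/T_*), & T_{\rm L}\gg T_* .
\end{cases}
\label{mu}
\end{equation}
At fixed $T_*$, the first branch is the square-root law of Ref.~\cite{ho}, now with a prefactor. The second is their linear law, up to a logarithm. The square root reflects the exponential line shape: a Bose--Einstein distribution with the same population in a wide continuous band would have $-\mu\simeq T_{\rm L}e^{-T_*/T_{\rm L}}$.

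The condition of fixed $T_*$ matters. It holds during the early part of a single pulse, and across pump powers if the spectra are normalized to equal area. For unnormalized spectra at a fixed delay, $N_{\rm L}\propto1/T_{\rm L}$, and the first branch becomes $-\mu_{\rm L}\propto T_{\rm L}^3$.

According to Eq.~\eqref{law}, the cold fraction is exhausted at $T_{\rm L}=Te^{-D}$. The next theorem shows that no narrower fraction forms afterwards.

\begin{theorem}\label{floor}
Fix $\Theta>0$ and $\zeta>0$. If $D_0$ is large enough, then $n(\varepsilon,t)\le e^{(1+\zeta)D_0}$ for all $\varepsilon$ and all $\gamma,t$ with $\gamma t\le\Theta$.
\end{theorem}

Consequently, the share of particles below the energy $Te^{-(1+\zeta)D_0}$ is at most $1/D$, which tends to zero. Conversely, Theorem~\ref{split} with $\gamma=0$ puts a share $1-\theta$ of the gas at the temperature $Te^{-\theta D_0}$, for every $0<\theta<1$. The limit of stimulated cooling is therefore
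\begin{equation}
\ln(T/T_{\min})=\big(1+o(1)\big)\,N_0/\rho T .
\end{equation}
This $T_{\min}$ is the scale of the equilibrium value of $|\mu|$. In a finite cavity, the continuum description also requires $T_{\rm L}$ to exceed the level spacing $1/\rho$.

So far $T_{\rm L}$ is a spectral slope. The cold modes are highly occupied, so a steep slope does not by itself make the gas thermodynamically colder than the bath. Loss changes this, because it lowers the occupations while preserving the slope.

\begin{theorem}\label{true}
Choose $N_0$, $\gamma$ and $t$ so that $S\to\infty$, $\gamma t\to\infty$ and $w_0\rho T\,t\to0$. Put $T_\infty=T/S$ and $\xi=N/\rho T_\infty$. Then, uniformly in $\varepsilon$,
\begin{equation}
n(\varepsilon,t)=\xi\,\big[e^{-\varepsilon/T_\infty}+o(1)\big].
\label{dilute}
\end{equation}
The normalized distribution converges to this exponential in $L^1$ as well, and the energy per particle is $o(T)$. If in addition $\xi\to0$, then at time $t$ heat flows from the bath into the gas.
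\end{theorem}

For $\xi\to0$, Eq.~\eqref{dilute} is the equilibrium distribution of a dilute gas at temperature $T_\infty\ll T$ and fugacity $\xi$, with no adjustable amplitude. The conditions are compatible. For example, $S=\sqrt{D_0}$ and $\gamma t=2\ln D_0$ give $\xi=D_0^{-1/2}$ and $w_0\rho Tt=2\ln D_0/\sqrt{D_0}$. The price of this cooling is the loss of almost all particles.

\section*{Summary}

Within the kinetic equation, a dense pulse splits into a Boltzmann fraction at temperature $T/s$ and a Bose--Einstein fraction at the bath temperature. The cooling continues down to $Te^{-N_0/\rho T}$, and loss can turn it into cooling in the thermodynamic sense. Equations~\eqref{product} and~\eqref{integrated} can be tested with time-resolved and time-integrated spectra.

These results do not account for every observation of Ref.~\cite{ho}, and we have not fitted the data. Our cold fraction has a Boltzmann shape, whereas the measured one was fitted by a Bose--Einstein curve. We obtain neither the cooling of the hot fraction nor the reheating at the highest densities. The theorems are asymptotic. They leave out interactions, coherence, energy-dependent loss, and baths whose rate vanishes or diverges at zero energy transfer, such as that of Ref.~\cite{burgers}.

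\subsection*{Methods}

Throughout, $c$ and $C$ are positive constants that depend only on the fixed data, including $\Theta$ and $\theta_*$ where these occur.

{\bf Reduction to a renewal equation.}
Put $x=\varepsilon/T\in[0,W/T]$, $k=w/w_0$, $p=n/D$ and $\delta=1/D$. With $s$ as the time variable, Eq.~\eqref{kin} becomes
\begin{equation}
\partial_sp=p\int a(x,x')\,p(x')\,dx'+\delta\,(b-\lambda p),
\label{red}
\end{equation}
where
\begin{gather*}
a(x,x')=k(x,x')-k(x',x)=k(x,x')(1-e^{x-x'}),\\
b(x,s)=\int k(x,x')\,p(x',s)\,dx',\qquad \lambda(x)=\int k(x',x)\,dx' .
\end{gather*}
This is a locally Lipschitz equation in the space of bounded functions. It preserves positivity and $\int p=1$. Its coefficients are then bounded on bounded intervals of $t$, so the solution is unique and global.

The function $\delta$ is nondecreasing, with $\delta_0=1/D_0$, and
\begin{equation}
\delta(s)/\delta(\sigma)=1+(e^{\gamma t}-1)(s-\sigma)/s\qquad(0\le\sigma\le s).
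\label{delta}
\end{equation}
Let $m(s)=\int xp\,dx$ be the mean energy. Then $c\le b\le C$, $|\partial_xb|\le C$ and $b=k(x,0)+O(m)$.

Define $\alpha(x)=a(0,x)=k(x,0)(e^x-1)$. It satisfies $cx\le\alpha\le Cx$ and $\alpha=x+O(x^2)$. Since $a$ is antisymmetric and has a bounded mixed derivative,
\[
a(x,x')=\alpha(x')-\alpha(x)+O(xx').
\]
The coefficient of $p$ in Eq.~\eqref{red} is therefore $G-\delta\lambda(0)-\alpha(x)+R(x,s)$, where
\begin{equation}
G=\int\alpha p\,dx\ge cm,\qquad |R|\le Cx\,(m+\delta).
\label{R}
\end{equation}
Introduce
\[
\Psi(s)=e^{-\int_0^s[G-\delta\lambda(0)]},\qquad
E(x;\sigma,s)=e^{-(s-\sigma)\alpha(x)+\int_\sigma^sR}.
\]
Variation of constants gives the exact formula
\begin{equation}
\Psi(s)\,p(x,s)=p_0(x)E(x;0,s)+\int_0^s\delta(\sigma)\Psi(\sigma)\,b(x,\sigma)E(x;\sigma,s)\,d\sigma .
\label{duh}
\end{equation}
Integrating over $x$, and separately setting $x=0$, we obtain
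\begin{align}
\Psi(s)&=f(s)+\int_0^s\delta(\sigma)\Psi(\sigma)\,h(\sigma,s)\,d\sigma,\label{ren}\\
B(s):=\Psi(s)\,p(0,s)&=p_0(0)+\int_0^s\delta(\sigma)\Psi(\sigma)\,b(0,\sigma)\,d\sigma,\label{B}
\end{align}
where $f(s)=\int p_0E(x;0,s)\,dx$ and $h(\sigma,s)=\int b(x,\sigma)E(x;\sigma,s)\,dx$.

{\bf Control of the nonlinearity.}
We need two regimes.
\begin{itemize}
\item[(A)] $\gamma t\le\Theta$, so that $\delta_0\le\delta\le C\delta_0$. We put $\eta=\delta_0^{1/3}$.
\item[(B)] $\gamma t$ is unrestricted. We put $\eta=\int_0^s\delta=w_0\rho Tt$.
\end{itemize}
In both we assume that $\eta$ is small. Let $\omega(\sigma)=\ln(2+\sigma)/(1+\sigma)+\eta$, which decreases with $\sigma$.

\begin{lemma}
For $0\le\sigma\le s'\le s$ and $u=s'-\sigma$,
\begin{equation}
m(\sigma)\le C\omega(\sigma),\qquad
\Big|\int_\sigma^{s'}\!R\Big|\le Cx\,[\ln^2(2+u)+\eta u].
\label{lem}
\end{equation}
In regime {\rm(A)}, also $|\int_\sigma^{s'}R|\le Cxu\,\omega(\sigma)$.
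\end{lemma}

\begin{proof}
Since $a(x,x')$ has the sign of $x'-x$,
\begin{equation}
\frac{dm}{ds}=-\frac12\iint(x'-x)\,a\,p(x)p(x')+\delta\iint(x-x')\,k(x,x')\,p(x')\le C\delta .
\label{energy}
\end{equation}
Hence $m(s')\le u^{-1}\int_\sigma^{s'}m+C\int_\sigma^{s'}\delta$.

As $m\le W/T$, Eq.~\eqref{R} gives $E\ge ce^{-Cux}$ in both regimes. Restart Eq.~\eqref{duh} at $\sigma$, drop the positive source term, and integrate over $x$. This yields $\Psi(s')\ge c\,\Psi(\sigma)\int p(x,\sigma)e^{-Cux}dx$. Taking logarithms and using $G\ge cm$,
\begin{equation}
c\int_\sigma^{s'}m\le C+C\int_\sigma^{s'}\delta-\ln\int p(x,\sigma)\,e^{-Cux}dx .
\label{avg}
\end{equation}
For $\sigma=0$ the last integral is at least $c/(1+u)$, by assumption 2. Therefore
\[
m(s')\le C\Big[\frac{\ln(2+s')}{1+s'}+\int_0^{s'}\delta\Big],
\]
the case $s'\le1$ being trivial. This proves the bound on $m$ in regime (B), and in regime (A) for $s'\le1+\delta_0^{-1/2}$.

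For later times in regime (A), take $u=\delta_0^{-1/2}$, so that $\sigma\ge1$. The inequality $\partial_sp\ge c\delta_0-Cp$ gives $p(x,\sigma)\ge c\delta_0$. The last integral in Eq.~\eqref{avg} is then at least $c\delta_0/(1+u)$, and so $m(s')\le C\delta_0^{1/2}\ln(1/\delta_0)\le C\eta$.

The bounds on $\int R$ follow from Eq.~\eqref{R} and the monotonicity of $\omega$.
\end{proof}

For small $\eta$, the Lemma implies
\begin{equation}
ce^{-Cux}\le E\le Ce^{-cux},\qquad c\le(1+s')f(s')\le C,\qquad c\le(1+u)\,h(\sigma,s')\le C .
\label{bounds}
\end{equation}
It also shows that $E(z/u;\sigma,s')\to e^{-z}$ as $u\to\infty$ and $\eta\to0$, uniformly in $\sigma$ and for bounded $z$. By dominated convergence, in the same limit and uniformly in $\sigma$,
\begin{equation}
(1+u)f(u)\to p_0(0),\qquad (1+u)\,h(\sigma,\sigma+u)/b(0,\sigma)\to1 .
\label{limits}
\end{equation}
Moreover, $b(0,\sigma)=1+O(\omega(\sigma))$.

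{\bf Proof of Theorem~\ref{split}.}
We are in regime (A). It suffices to consider a sequence of parameters along which $\delta(s)\ln s\to\theta\le\theta_*$. Put $q=1-\theta$, so that $N_{\rm L}/N\to q$.

\emph{Step 1: the peak does not collapse.}
Let $Y(\sigma)=(1+\sigma)/p(0,\sigma)$, so that $\Psi=BY/(1+\sigma)$. Let $Y^*$ be the maximum of $Y$ on $[0,s]$, which is finite. For $s'\le s$, Eq.~\eqref{ren} reads
\[
Y(s')=\frac{1+s'}{B(s')}\Big[f(s')+\int_0^{s'}\delta\,\Psi\,h(\sigma,s')\,d\sigma\Big].
\]
Fix $0<v<1/4$ and split the right side into three parts. The part $Y_1$ contains $f$ and the range $\sigma\le vs'$. The part $Y_2$ covers $vs'\le\sigma\le(1-v)s'$, and $Y_3$ covers the rest.

By Eqs.~\eqref{B} and~\eqref{bounds}, $Y_1\le C$. Since $B$ is increasing,
\[
Y_2\le C\delta_0Y^*\int_{vs'}^{(1-v)s'}\frac{(1+s')\,d\sigma}{(1+\sigma)(1+s'-\sigma)}\le\frac{C\delta_0}{v}\,Y^* .
\]
In $Y_3$ we have $\sigma\ge u=s'-\sigma$. By Eq.~\eqref{limits}, $|(1+u)h-1|\le v$ once $u$ exceeds a constant $u_v$ and $D_0$ is large. The range $u\le u_v$ contributes at most $Cu_v\delta_0Y^*$. Hence
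\[
Y_3\le\Big[\frac{1+v}{1-v}\,\theta+o(1)\Big]Y^* .
\]
Choosing $v$ with $(1+v)\theta_*<1-v$ and maximizing over $s'$, we get $Y^*\le C$. It follows that $0\le d\ln B/d\sigma\le C\delta_0/(1+\sigma)$, and so
\begin{equation}
0\le1-\frac{B(\sigma)}{B(s')}\le C\delta_0\ln\frac{1+s'}{1+\sigma}.
\label{slow}
\end{equation}

\emph{Step 2: the height of the peak.}
Now take any fixed $0<v<1/4$ and $s'\in[(1-v)s,s]$. Equations~\eqref{B}, \eqref{limits} and~\eqref{slow} give
\[
Y_1=\big(1+O(v)+o(1)\big)\frac{B(vs')}{B(s')}=1+O(v)+o(1),
\]
while $Y_2=o(1)$. Using Eq.~\eqref{delta} as well,
\[
Y_3=\big(1+O(v)\big)\,\delta(s)\int_0^{vs'}\frac{Y(s'-u)}{1+u}\,du+o(1).
\]
The total weight $\delta(s)\ln(1+vs')$ tends to $\theta$. Thus
\[
Y(s')=1+\theta\langle Y\rangle+O(v)+o(1),
\]
where $\langle Y\rangle$ is an average over a subinterval of $[(1-2v)s,s]$.

Let $\Delta(v)$ be the upper limit, along the sequence, of $\max|Y-1/q|$ over $[(1-v)s,s]$. Since $1/q=1+\theta/q$, we have $\Delta(v)\le\theta\Delta(2v)+Cv$. The function $\Delta$ is bounded and nondecreasing, and $\theta<1$. Hence $\Delta(v)\to0$ as $v\to0$. Together with Eq.~\eqref{slow}, this proves
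\begin{equation}
p(0,s)=\big(1+o(1)\big)qs,\qquad \frac{\Psi(\sigma)}{\Psi(s)}\le C\,\frac{1+s}{1+\sigma},
\label{peak}
\end{equation}
and $\Psi(\sigma)/\Psi(s)\to1$ uniformly when $s-\sigma=o(s)$.

\emph{Step 3: the profile.}
Put $\ell=\ln D$, $z=sx$ and $\sigma_1=s/\ell^2$. Denote the two target terms by
\[
n_{\rm L}=qDs\,e^{-z},\qquad n_{\rm H}=\frac1{e^{x+1/s}-1},
\]
and note that $c\le(1+z)\,n_{\rm H}/s\le C$. In Eq.~\eqref{duh}, write $n=Dp=n_1+n_2$, where $n_1$ contains the initial term and the range $\sigma\le\sigma_1$.

Let $\Lambda$ be a large constant. For $z\le\Lambda\ell$ and $\sigma\le\sigma_1$, the Lemma and $s\ge\ell^3$ give
\[
\ln E+z=O\big(\sigma_1x+sx^2+x\ln^2\!s+\eta sx\big)=o(1).
\]
In this range $x\to0$, so $p_0(x)/p_0(0)\to1$ and $b(x,\sigma)/b(0,\sigma)\to1$. Also $B(\sigma_1)/B(s)\to1$, by Eq.~\eqref{slow}. Hence $n_1=(1+o(1))\,n_{\rm L}$. For $z\ge\Lambda\ell$, both $n_1$ and $n_{\rm L}$ are at most $CDs\,e^{-cz}$, which is $o(n_{\rm H})$ if $c\Lambda\ge2$.

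It remains to treat
\[
n_2=\int_{\sigma_1}^s\frac{\delta(\sigma)}{\delta(s)}\,\frac{\Psi(\sigma)}{\Psi(s)}\,b(x,\sigma)\,E(x;\sigma,s)\,d\sigma .
\]
The integrand is at most $C(s/\sigma)e^{-c(s-\sigma)x}$, so $n_2\le Cs\ln\ell$. For $z\le\ell/2$ we have $n_{\rm L}\ge qs\sqrt D$, and both $n_2$ and $n_{\rm H}$ are $o(n_{\rm L})$.

For $z\ge\ell/2$, the range $u=s-\sigma\ge s/\sqrt\ell$ contributes at most $Cs\,e^{-cz/\sqrt\ell}\ln\ell=o(s/z)$. In the range $u\le s/\sqrt\ell$, the two ratios in the integrand tend to $1$. There the Lemma gives $b=(1+o(1))\,k(x,0)$ and $E=e^{-u\alpha(x)(1+o(1))}$. Since $\alpha(x)s/\sqrt\ell\ge cz/\sqrt\ell\to\infty$,
\[
n_2=\big(1+o(1)\big)\frac{k(x,0)}{\alpha(x)}=\frac{1+o(1)}{e^x-1}=\big(1+o(1)\big)\,n_{\rm H}.
\]
In every range, therefore, $|n-n_{\rm L}-n_{\rm H}|=o(n_{\rm L}+n_{\rm H})$. This is Eq.~\eqref{two}.\qed

{\bf Proof of the Corollary.}
Extend $p$ by zero beyond the band. Changing variables from $t$ to $\nu=s/S$ gives
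\[
T_\infty I(T_\infty z)=\int_0^1S^{-1}p(z/S,\nu S)\,d\nu .
\]
At fixed $\gamma$ we have $S\propto D_0$. For each $\nu\in(0,1)$, Theorem~\ref{split} thus applies with $N_{\rm L}/N\to1$, and the integrand tends pointwise to $\nu e^{-\nu z}$. Both are probability densities in $z$, so the convergence holds in $L^1$ by Scheff\'e's lemma. Their $L^1$ distance is at most $2$, and dominated convergence in $\nu$ gives the limit $\int_0^1\nu e^{-\nu z}d\nu$. This is Eq.~\eqref{integrated}.\qed

{\bf Proof of Theorem~\ref{floor}.}
We are in regime (A). Equations~\eqref{duh}, \eqref{B} and~\eqref{bounds} give $p(x,s)\le Cp(0,s)$, so it suffices to bound $p(0,s)=B(s)/\Psi(s)$. The lower bounds on $f$ and $h$ in Eq.~\eqref{ren} give, for $\sigma\le s'\le s$,
\begin{equation}
B(s')\le C(1+s')\Psi(s'),\qquad B(s')-B(\sigma)\le C(1+s'-\sigma)\Psi(s').
\label{incr}
\end{equation}
Let $U=e^{(1+\zeta/2)D_0}$. If $s\le2U$, the first inequality gives $p(0,s)\le CU$.

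Suppose that $s>2U$. For $s'\ge2U$, keep only the range $D_0\le s'-\sigma\le U$ in Eq.~\eqref{ren}. There $h=(1+o(1))/(s'-\sigma)$ and $\delta\ge\delta_0$. Since $\delta_0\ln(U/D_0)\to1+\zeta/2$, for large $D_0$ we get
\[
\Psi(s')\ge(1+\zeta/4)\min_{[s'-U,\,s']}\Psi .
\]
Let $J=\lfloor s/U\rfloor$, and let $\psi_j>0$ be the minimum of $\Psi$ on $[jU,\min\{(j+1)U,s\}]$. Applying the last inequality at the minimizer gives $\psi_j\ge(1+\zeta/4)\min\{\psi_{j-1},\psi_j\}$. Hence $\psi_j\ge(1+\zeta/4)\psi_{j-1}$ for $2\le j\le J$.

Applying Eq.~\eqref{incr} at the same minimizers, and at $s$, gives
\[
B(U)\le CU\psi_1,\quad B(jU)-B((j-1)U)\le CU\psi_j,\quad B(s)-B(JU)\le CU\Psi(s).
\]
We sum the geometric series and use $\psi_J\le\Psi(s)$ to find $p(0,s)\le C(1+4/\zeta)U$. Therefore $n\le CD_0(1+4/\zeta)U\le e^{(1+\zeta)D_0}$ for large $D_0$.\qed

{\bf Proof of Theorem~\ref{true}.}
We are in regime (B), with $\eta\to0$ and $s/S\to1$. Put $Z(\sigma)=(1+\sigma)\Psi(\sigma)$. Since $1+s'\le(1+\sigma)(1+s'-\sigma)$, Eqs.~\eqref{ren} and~\eqref{bounds} give
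\[
0\le Z(s')-(1+s')f(s')\le C\int_0^{s'}\delta Z\,d\sigma .
\]
Gr\"onwall's inequality yields $Z\le C$, and then $Z(s)\to p_0(0)$ by Eq.~\eqref{limits}. The integral in Eq.~\eqref{duh} is $O(\eta)$, so
\[
\frac{p(x,s)}{1+s}=\frac{p_0(x)E(x;0,s)+O(\eta)}{Z(s)}=e^{-sx}+o(1).
\]
This holds uniformly in $x$: for bounded $sx$ by the Lemma, and for large $sx$ by Eq.~\eqref{bounds}. Since $\xi=DS$, it is Eq.~\eqref{dilute}. Convergence in $L^1$ follows from Scheff\'e's lemma, and $m\le C\omega(s)\to0$.

Loss does not change $p$, so the heat current from the bath is $NT\,dm/dt$. In Eq.~\eqref{energy} the first term is bounded. Because $m\to0$, the coefficient of $\delta$ tends to $\int xk(x,0)\,dx>0$. If $\xi\to0$, then $\delta=S/\xi\to\infty$, and the heat current is positive.\qed

\end{document}
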